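# Feigenbaum universality under non-summable power-law memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memory kernel $k^{-\alpha}$ has been proposed to destroy Feigenbaum universality when $\alpha\le1$. Here the logistic map with weak power-law memory is proved to have period-doubling cascades with the classical Feigenbaum constants for every $\alpha>0$ and for either sign of the coupling. The mechanism is screening: the linear response of the attractor turns the non-summable kernel into a summable one, which is irrelevant under renormalization. For $\alpha>1$ every cascade survives. For $\alpha\le1$ a cascade survives whenever its susceptibility and the coupling have opposite signs, and susceptibilities of both signs occur. Beyond the accumulation point there are chaotic sets whose Lyapunov exponents scale with the power $\ln2/\ln\delta$, independently of $\alpha$.

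*Keywords:* period doubling; long-range memory; renormalization; linear response

## I. Introduction

Period-doubling cascades of unimodal maps are governed by a hyperbolic renormalization fixed point, with constants $\delta=4.669\ldots$ and $\lambda=-1/2.5029\ldots$ [1–5]. The theory extends to strongly dissipative maps in finitely many dimensions [6, 7]. It also predicts the exponent $\ln2/\ln\delta$ for the growth of chaos past the threshold [8].

Power-law memory falls outside this theory, because the past is not forgotten at an exponential rate. Edelman and co-workers conjectured from numerical evidence that $\delta$ is unchanged in fractional difference maps [9]. Vijayan [10] added a term $\epsilon\sum k^{-\alpha}x_{t-k}$ to the logistic map and studied it by fixed-point linearization and simulation. That work argues, without proof, that Feigenbaum universality holds for $\alpha>1$, with Lyapunov critical exponent $1/2$. For $\alpha\le1$ it proposes new classes with no Feigenbaum cascade and with exponent $1/(2-\alpha)$.

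We prove the persistence of universality for $\alpha>1$ and extend it, in the same equation, to all $0<\alpha\le1$. In the latter range the memory has infinite gain at zero frequency, so it is not a small perturbation for any $\epsilon\ne0$. We resum it against a counterterm and then remove it one scale at a time, in the manner of Wilson's renormalization group. The treatment of short lags follows the idea of Collet, Eckmann and Koch [6]. The only computer-assisted input is the published information on the Feigenbaum fixed point listed in Sec. III A.

## II. The Model

### A. Logistic map with power-law memory

Consider

$$x_{t+1}=rx_t(1-x_t)+\epsilon\sum_{k=1}^tk^{-\alpha}(x_{t-k}-\mu),\qquad x_t\in\mathbb R. \tag{1}$$

The set point $\mu$ is fixed, and $\mu=0$ gives the equation of Ref. [10]. With $z=r(x-\frac12)$, $a=r(r-2)/4$ and $\nu=r(\mu-\frac12)$, it becomes

$$z_{t+1}=f_a(z_t)+\epsilon\sum_{k=1}^tk^{-\alpha}(z_{t-k}-\nu),\qquad f_a(z)=a-z^2. \tag{2}$$

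Take any cascade of $f_a$, with periods $N2^n$ and accumulation point $a_\infty$. Its *mean* and *susceptibility* are

$$\nu_\infty=\lim_nA_n(a_\infty),\quad \chi_\infty=\lim_nA_n'(a_\infty),\quad A_n(a)=\frac1{N2^n}\sum_{j=0}^{N2^n-1}f_a^j(0). \tag{3}$$

Both limits are shown to exist in Sec. III D.

A *complete orbit* is a bounded two-sided solution of the long-time limit of (2), which is Eq. (8) below. A *cycle* is a periodic complete orbit. A cycle is *attracting* if, for every large $T$, there is a nonempty open set of initial segments $(x_0,\dots,x_T)$ whose continuations under (1) converge to it.

To define the *Lyapunov exponent* $\Lambda$ of a complete orbit, consider

$$\xi_{t+1}=-2z_t\xi_t+\epsilon\sum_{k\ge1}k^{-\alpha}\xi_{t-k}+u_t,$$

with $\xi$ and $u$ vanishing in the remote past. Then $\Lambda$ is the infimum of the $\gamma>0$ for which $u_t=O(e^{\gamma t})$ implies $\xi_t=O(e^{\gamma t})$. For a repelling cycle without memory this is the usual exponent.

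**Theorem 1.** *Fix $\alpha>0$, $\mu$ and a cascade of $f_a$.*

- *If $\alpha>1$, let $r_0\in(3,4)$ solve $a(r_0)=a_\infty$.*
- *If $\alpha\le1$, assume $\mu\ne\frac12$, $\nu_\infty\ne0$ and $\epsilon\chi_\infty<0$, and let $r_0=\nu_\infty/(\mu-\frac12)$.*

*For all sufficiently small $|\epsilon|$ there is a parameter $r_\infty$, tending to $r_0$ as $\epsilon\to0$, with the following properties.*

*(a) For all large $n$, a branch of cycles of minimal period $N2^n$ is born from the preceding branch at $r_{n-1}$ and doubles nondegenerately at $r_n$. For a suitable time origin, let $d_n=|x_{N2^{n-1}}-x_0|$ at $r_n$. There are nonzero constants $C_1,C_2$ such that*

$$r_n-r_\infty\sim C_1\delta^{-n},\qquad d_n\sim C_2|\lambda|^n. \tag{4}$$

*(b) These cycles are attracting between $r_{n-1}$ and $r_n$, except possibly in two end pieces whose relative length tends to zero as $n\to\infty$.*

*(c) For every $r$ near $r_\infty$ on the other side, there is a set of complete orbits coded by all two-sided binary sequences. On this set*

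$$C^{-1}|r-r_\infty|^\beta\le\Lambda\le C|r-r_\infty|^\beta,\qquad\beta=\frac{\ln2}{\ln\delta}=0.4498\ldots \tag{5}$$

**Theorem 2.** *The means $\nu_\infty$ of the cascades with $\chi_\infty>0$ are dense in $[-2,1]$. So are the means of the cascades with $\chi_\infty<0$.*

For $\mu=0$ and $\alpha\le1$ we have $r_0=-2\nu_\infty$, so the two theorems give an unconditional statement.

**Corollary.** *For every $\alpha>0$ and every sufficiently small $\epsilon$ of either sign, Eq. (1) with $\mu=0$ has a cascade satisfying (a)–(c) with $0<r_\infty<4$.*

### B. Screening of the kernel

Let $K(s)=\sum_{k\ge1}k^{-\alpha}s^k$. Introduce a counterterm $\chi$ and a reference parameter $b$, both to be chosen later, and put

$$\sum_{k\ge1}W_ks^k=\frac{\epsilon K(s)}{1-\epsilon\chi K(s)}. \tag{6}$$

The counterterm ranges over a compact interval $I$. When $\alpha\le1$ we require $\epsilon\chi<0$ on $I$.

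Let $h_t$ be $a-b$ plus the memory term of (2), so that $z_{t+1}=f_b(z_t)+h_t$. Multiplication of power series gives exactly

$$h_t=\kappa^{(t)}+\sum_{k=1}^tW_k(z-\chi h)_{t-k},\qquad \kappa^{(t)}=a-b+\big(\chi(a-b)-\nu\big)\sum_{k=1}^tW_k. \tag{7}$$

For $C^2$ functions that vanish on $(-\infty,1]$, set

$$\|W\|=\max_{j\le2}\,\sup_{\tau\ge1}\tau^{j+19/20}|W^{(j)}(\tau)|.$$

**Lemma 1.** *For small $|\epsilon|$ there is such a function with $W(k+1)=W_k$, $\int|W|\le C$ and $\|W\|\le C|\epsilon|^{1/20}$. It depends continuously on $\chi\in I$ in this norm.*

*Proof.* We have $k^{-\alpha}=\int_0^1u^{k-1}\,dm(u)$ for the probability measure $dm=(-\ln u)^{\alpha-1}du/\Gamma(\alpha)$. Let $M$ be multiplication by $u$ on $L^2(m)$. Let $\tilde m$ be the spectral measure of $M+\epsilon\chi\langle1,\cdot\rangle1$ in the vector $1$. The rank-one resolvent formula [11] turns (6) into

$$W_k=\epsilon\int u^{k-1}d\tilde m(u).$$

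The support of $\tilde m$ lies in $[-\frac12,1]$. This is clear for small $\epsilon\chi\le0$. For $\alpha>1$ and small $\epsilon\chi>0$ it follows from $\langle1,v\rangle^2\le\zeta(\alpha)\langle v,(1-M)v\rangle$. Letting $s\uparrow1$ in (6) shows that $\bar W:=\sum W_k=\epsilon\int d\tilde m/(1-u)$ is uniformly bounded.

Take a smooth bump $\varphi_1$ supported in $(1,3)$ with $\varphi_1(2)=1$. Take a smooth $\varphi_2$ equal to $0$ for $\tau\le\frac52$ and to $1$ for $\tau\ge3$. Define

$$W(\tau)=\epsilon\varphi_1(\tau)+\epsilon\varphi_2(\tau)\int\operatorname{Re}u^{\tau-2}\,d\tilde m(u).$$

For $\tau\ge\frac52$ and $j\le2$ we have $|\partial_\tau^ju^{\tau-2}|\le C\tau^{-j}e^{-c(1-u)\tau}$. Hence $\int|W|\le C$ and $|W^{(j)}|\le C\tau^{-j}\min(|\epsilon|,1/\tau)$, which gives the norm bound. Continuity follows from this tail bound and the weak continuity of $\tilde m$. ∎

We can now let $t\to\infty$ in (7). Every limit of time translates of a bounded solution of (2) satisfies

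$$z_{t+1}=f_b(z_t)+h_t,\quad h_t=\kappa+\sum_{k\ge1}W_k(z-\chi h)_{t-k},\quad\kappa=(1+\chi\bar W)(a-b)-\bar W\nu. \tag{8}$$

Eliminating $h$ removes $b$ from (8). The resulting equations for $\chi'$ and $\chi$ differ by convolution with the summable kernel $1+(\chi-\chi')W$. Complete orbits therefore depend on neither auxiliary parameter.

**Case I: summable memory ($\alpha>1$).** Here $\bar W=\epsilon\zeta(\alpha)/(1-\epsilon\chi\zeta(\alpha))=O(\epsilon)$, and the control parameter is essentially $a$.

**Case II: long-range and marginal memory ($\alpha\le1$).** Here $\bar W=-1/\chi$, so $a$ drops out of (8). Every cycle has mean $\nu$, which becomes the control parameter.

In Case II the phase space cannot be restricted to $[0,1]$ when $\mu=0$, $r\ge0$ and $\epsilon>0$. A solution in $[0,1]$ would have a generating function, finite for $0<s<1$, with $X(s)\ge x_0+\epsilon sK(s)X(s)$. Since $K(s)\to\infty$ as $s\uparrow1$, this forces $x_0=0$. The cycles of the Corollary accordingly take both signs. If instead $\mu$ is the mean of the memoryless attractor, then $r_0$ is the classical accumulation point and the cycles of Theorem 1 lie in $(0,1)$.

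| Memory exponent | Control parameter | Cascades shown to survive | Universality |
|---|---|---|---|
| $\alpha>1$ | $a$ | all | Feigenbaum |
| $0<\alpha\le1$ | $\nu$ | those with $\epsilon\chi_\infty<0$ | Feigenbaum |

## III. Renormalization with Memory

### A. Classical case

We use three groups of known facts.

**(F1)** [2, 3] The equation $g(y)=\lambda^{-1}g(g(\lambda y))$, $\lambda=g(1)=-0.39953\ldots$, has an analytic solution $g(y)=G(y^2)$, concave on $[-1,1]$, with

$$G(u)=1-1.52763u+0.10482u^2+0.02671u^3-0.00353u^4+\cdots.$$

The maps $u\mapsto\lambda^2u$ and $q(u)=G(\lambda^2u)^2$ send the disc $|u-1|<2.5$ compactly into itself. On even maps modulo scaling, the linearized doubling operator is compact. Its only eigenvalue of modulus at least $1$ is the simple eigenvalue $\delta$.

**(F2)** [4] The unstable manifold is an analytic curve $g_p$ on which doubling acts by $p\mapsto\delta p$. For any cascade there is $C\ne0$ such that $f_a^{N2^n}$, rescaled to have critical value $1$ and taken at $a=a_\infty+Cp\delta^{-n}$, converges to $g_p$. The convergence is uniform for small complex $p$ and on a complex neighbourhood of $[-1,1]$.

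**(F3)** [5] The curve $g_p$ crosses the real hybrid classes transversally, so it has the bifurcations of the quadratic family. There are $p_k=-c\delta^{-k}$ such that $g_p$ has an attracting $2^k$-cycle for $p_{k-1}<p<p_k$. Its multiplier crosses $-1$ with nonzero speed at $p_k$, and the doubling is nondegenerate because the Schwarzian derivative is negative. For $p>0$, the map $g_p$ has positive entropy and a uniformly expanding horseshoe.

Let $y_*$ be the fixed point of $y\mapsto g(\lambda y)$. The functional equation gives $g'(1)=1/\lambda$, $g(y_*)=0$ and $g'(\lambda y_*)=1$. Thus $u_*=y_*^2$ is fixed by $q$, with $q'(u_*)=\lambda$. The series in (F1) gives $0.69<u_*<0.70$ and, on $[0,1]$,

$$0.57<q\le1,\qquad|q'|<0.49,\qquad|q''|<0.135.$$

Fix a thin complex $\varrho$-neighbourhood $\Omega$ of $[-1,1]$. Since $|\lambda g'(\lambda y)|<\frac12$, both $\lambda\Omega$ and $g(\lambda\Omega)$ lie compactly in $\Omega$. We also fix

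$$\Delta=4.7,\qquad\Theta=0.2,\qquad\omega=1/(\Theta\Delta)=1.06\ldots,$$

so that $\Delta>\delta$, $2\Theta>|\lambda|$ and $2^{1/20}\Theta\Delta<1$.

### B. The operator

A *history* is a pair $Z=(x,h)$, where $x=(x_0,x_{-1},\dots)$ and $h$ is a Lipschitz function on $(-\infty,1]$. Let $|Z|_k$ be the largest of $|x_{-k}|$ and the supremum and Lipschitz constant of $h$ on $[-k,1-k]$.

Let $\mathcal D$ be the set where $\sup_k\operatorname{dist}(x_{-k},[-1,1])<\varrho$ and $\sup_k|(0,h)|_k<1$. It is open for the norm $\sup_k|Z|_k$. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\mathcal D$ that are Lipschitz for the weighted norm $\sup_k2^{-k}|Z|_k$.

A *system* is a triple $S=(F,\Phi,W)$. Here $F\in\mathcal B$, $\|W\|<\infty$, and $\Phi$ is a function of the same class as $F$ with values in the dual of $C^1[0,1]$. For integrable $W$ and a constant $\kappa$, its equations are

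$$x_{t+1}=F(Z_t),\qquad h=\kappa+W*\Phi,\qquad(W*\Phi)(\tau):=\sum_{t\in\mathbb Z}\Phi(Z_t)[W(\tau-t-\cdot)], \tag{9}$$

where $Z_t$ is the history at time $t$. The equations are causal because $W=0$ on $(-\infty,1]$. We work near $S_*=(g,0,0)$.

*Decimation.* Fix a smooth cutoff $\vartheta$ with values in $[0,1]$, equal to $0$ for $\tau\le2$ and to $1$ for $\tau\ge4$. Given $(y,\ell)$ with $\ell$ of norm below $\frac12$, solve

$$x_{2s}=\lambda y_s,\qquad x_{2s+1}=F(Z_{2s}),\qquad h=\ell+((1-\vartheta)W)*\Phi. \tag{10}$$

Near $S_*$ this is a contraction in the unknowns $(x_{2s+1},h)$, in both the plain and the weighted norm. Define

$$\hat F=\lambda^{-1}F(Z_1),\quad\hat\Phi[w]=\tfrac12\sum_{j=0,1}\Phi(Z_j)\big[w(\tfrac{j+\cdot}2)\big],\quad\hat W(\tau)=2(\vartheta W)(2\tau).$$

What remains of (9) is $y_{s+1}=\hat F$ and $\ell(2\cdot)=\kappa+\hat W*\hat\Phi$.

*Rescaling.* Let $e$ be the value of $\hat\Phi$ at $y=0$, $\ell=0$. Let $\pi$ be the $1$-periodic function of mean zero with derivative $\hat W'*e$. This series converges whenever $\|W\|<\infty$. For integrable $W$ we have $\hat W*e=\pi+e[1]\int\hat W$. Substitute $\ell(2\tau)=h_+(\tau)/\Delta+\pi(\tau)$. Then $(y,h_+)$ satisfies (9) with

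$$F_+=\hat F,\quad\Phi_+=\frac{\hat\Phi-e}\Theta,\quad W_+=\Theta\Delta\hat W,\quad\kappa_+=\Delta\Big(\kappa+e[1]\int\hat W\Big). \tag{11}$$

Every solution of the new equations lifts through (10) to a solution of the old ones.

The map $S\mapsto S_+$ does not involve $\kappa$ and fixes $S_*$. All inner maps land strictly inside $\mathcal D$, so it is locally bounded, even if $\mathcal D$ is slightly enlarged in the image. It is holomorphic after evaluation at each point, and hence holomorphic [12].

### C. Linear stability analysis

The derivative of $S\mapsto S_+$ at $S_*$ is block diagonal, with blocks

$$\mathcal LH=\lambda^{-1}\big[g'(g(\lambda y_0))H(Z_0)+H(Z_1)\big],$$

$$\mathcal T\Phi[w]=\frac1{2\Theta}\sum_{j=0,1}\Phi(Z_j)\big[w(\tfrac{j+\cdot}2)\big]-(\text{value at }0),\qquad\mathcal KW=\Theta\Delta\hat W.$$

Here $x_{2s}=\lambda y_s$, $x_{2s+1}=g(\lambda y_s)$ and $h(\tau)=h_+(\tau/2)/\Delta$.

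**Lemma 2.** *Outside a disc of radius less than $1$, the spectrum of $\mathcal L$ consists of $\delta$, $1/\lambda$ and $1$, with multiplicities $1$, $2$ and $3$. That of $\mathcal T$ consists of the simple eigenvalue $\omega$. That of $\mathcal K$ is empty.*

*Proof.* We have $\mathcal K^nW=(2\Theta\Delta)^n\vartheta(2\tau)W(2^n\tau)$, so $\|\mathcal K^n\|\le C(2^{1/20}\Theta\Delta)^n$. For the other blocks we count eigenvalues on invariant subspaces and their quotients. Since $\lambda^{-2}+|\lambda|^{-1}<8.8$ and $\Omega$ is thin,

$$\mathcal L^nH=\sum_{j<2^n}\ell_j(y_0)H(Z_j),\qquad\sum_j|\ell_j|\le8.8^n. \tag{12}$$

*(i) The remote past.* The functions of $x_0$, $x_{-1}$ and $h|_{[-1,1]}$ form an invariant subspace $\mathcal B_0$. In (12), the new variables outside this window enter $Z_j$ only at lags of at least $2^n$. Replace them by $0$ for $y$ and by the constant continuation for $h_+$. This changes $\mathcal L^nH$ by $O(8.8^n2^{-2^n}\|H\|)$, and Cauchy's estimate gives the same bound in the norm of $\mathcal B$.

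The spectral radius on $\mathcal B/\mathcal B_0$ is therefore zero, and the same argument applies to $\mathcal T$. On $\mathcal B_0$, supremum estimates suffice, again by Cauchy's estimate. This space splits invariantly into the functions independent of $h$ and the functions vanishing at $h=0$. Write $X_j$ for the pair $(x_j,x_{j-1})$ in (12).

*(ii) $\mathcal L$ on functions independent of $h$.* Here $\mathcal L$ is compact. On even functions of $x_0$, (F1) gives the eigenvalue $\delta$ and the eigenvalue $1$ of the scaling direction.

Modulo these, $\mathcal L$ acts on odd functions of $x_0$ as $H\mapsto\lambda^{-1}g'(g(\lambda y))H(\lambda y)$. The eigenvalues are $\lambda^{2i-1}$, $i\ge0$.

Modulo functions of $x_0$, it acts on $v=\partial H/\partial x_{-1}$ by

$$v\mapsto g'(g(\lambda y_0))\,g'(\lambda y_{-1})\,v(\lambda y_0,g(\lambda y_{-1})).$$

At the fixed point $(0,y_*)$ the weight is $1/\lambda$ and both multipliers are $\lambda$. The eigenvalues are thus $\lambda^{i+j-1}$, $i,j\ge0$. The three of modulus at least $1$ are detected by the $1$-jet of $v$ at $(0,y_*)$.

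*(iii) $\mathcal L$ on functions vanishing at $h=0$.* The field in $Z_j$ is $\Delta^{-n}h_+(2^{-n}(j+\cdot))$. Terms of second or higher order in it contribute $O((8.8/\Delta^2)^n)$. In the linear term, replacing it by the constant $\Delta^{-n}h_+(j2^{-n})$ costs $O((8.8/(2\Delta))^n)$. There remains

$$\Delta^{-n}\sum_jh_+(j2^{-n})\,\ell_j\,H_1(X_j),$$

with $H_1$ independent of $h$.

Truncating the binary expansion of $j2^{-n}$ decomposes any Lipschitz function $v$ as

$$v(j2^{-n})=\sum_{m=0}^nv_m(j),\qquad|v_m|\le C2^{-m}, \tag{13}$$

where $v_m$ is constant on the $2^m$ dyadic blocks of length $2^{n-m}$. The sum of $\ell_jH_1(X_j)$ over one block is one term of (12) for $\mathcal L^m$, applied to $\mathcal L^{n-m}H_1$. By (ii) the remaining sum is at most

$$C\Delta^{-n}\sum_m4.4^m\delta^{n-m}=O((\delta/\Delta)^n).$$

All three contributions decay exponentially.

*(iv) Block sums.* Let $T\phi=\phi(X_0)+\phi(X_1)$, taken for one step. Then $T1=2$. We claim that $T$ has spectral radius $|\lambda|$ modulo constants. On the two quotients used in (ii) this follows from the same computation.

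On even functions, written in $u=y^2$, the operator acts on derivatives by $v\mapsto\lambda^2v(\lambda^2u)+q'(u)v(q(u))$. With $A=|v(u_*)|$ and $B=\sup_{[0,1]}|v'|$, the bounds of Sec. III A give

$$A_+\le0.24A+0.094B,\qquad B_+\le0.135A+0.308B.$$

Hence $A+1.1B$ contracts by the factor $0.394<|\lambda|$, which proves the claim. Fix $\rho\in(|\lambda|,2\Theta)$. Then $T^n\phi=2^n\langle\phi\rangle+O(\rho^n)$ for a functional with $\langle1\rangle=1$.

We also have $\sum_j\operatorname{diam}X_j(\Omega^2)\le C\,0.65^n$. Indeed $\lambda^2+|q'|<0.65$, and each $x_j$ with $j\ne0$ has the form $\lambda^iG(\lambda^2u)$, where $u$ is the image of $y^2$ under a composition of $n-i-1$ of the maps $\lambda^2u$ and $q$.

*(v) The operator $\mathcal T$.* In $(2\Theta)^n\mathcal T^n\Phi[w]$, the $j$-th test function is within $O(2^{-n})$ of the constant $w(j2^{-n})$.

Suppose first that $\Phi$ is independent of $h$. The value at $0$ is subtracted, so this replacement costs $O((0.65/2)^n)$. By (13) and (iv), the rest is at most $C\sum_m(0.65/2)^m\rho^{n-m}=O(\rho^n)$. The spectral radius on this subspace is at most $\rho/(2\Theta)<1$.

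Suppose next that $\Phi$ vanishes at $h=0$. Its nonlinear part contributes $O((\Theta\Delta^2)^{-n})$. Let $\phi$ be its linear part evaluated on $h=1$, $w=1$. Freezing both $h_+$ and $w$ gives

$$\mathcal T^n\Phi[w]=(\omega/2)^n\Big[\sum_j\phi(X_j)\,(h_+w)(j2^{-n})+O(1)\Big].$$

By (13) and (iv), the sum equals $2^n\langle\phi\rangle\int_0^1h_+w+O(1)$. Thus $\mathcal T^n$ is $\omega^n$ times a rank-one projection, up to $O((\omega/2)^n)$. ∎

*Normalization.* The eigenvalues $1/\lambda$ and $1$ come from changes that preserve solutions. Two are the substitutions $x\to(1+c_1)x+c_2$. The other three are

$$F\to F+(c_3+c_4x_0+c_5D)D,\qquad D=x_0-F(Z_{-1}).$$

Along a solution of the modified equation, $D_{t+1}=(c_3+c_4x_t+c_5D_t)D_t$. For small $c_i$, a bounded two-sided solution therefore has $D\equiv0$.

At $g$ the tangent vectors are $xg'-g$, $g'-1$, $D$, $x_0D$ and $D^2$. The first is the scaling eigenvector, and the second has a nonzero linear term. The $x_{-1}$-derivatives of the last three have independent $1$-jets at $(0,y_*)$. By (ii), the five vectors project onto a basis of the spectral subspace of $\{1/\lambda,1\}$.

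By the implicit function theorem, there is a unique small choice of the $c_i$ that removes this spectral component of $F_+-g$. Let $\mathcal R$ be $S\mapsto S_+$ followed by that change. Then **$S_*$ is a hyperbolic fixed point of $\mathcal R$ with exactly two unstable eigenvalues, $\delta$ and $\omega$.**

If $F_+|_{h=0}$ is an even function of $x_0$, the normalization is a pure scaling. We keep the name $g_p$ for the correspondingly rescaled unstable curve.

**Lemma 3.** *Let $S(b)$ be a holomorphic curve with $S(b_*)$ on the local stable manifold. There is $p_0>0$ such that $\mathcal R^mS(b)$ stays near $S_*$ for $m\le n$ and $|b-b_*|\le2p_0\delta^{-n}$. Moreover*

$$\mathcal R^nS(b_*+p\delta^{-n})\to(g_{Cp},0,0)\quad\text{uniformly for }|p|\le p_0.$$

*The radius $p_0$ is locally uniform in the curve, and $C$ is continuous in it.*

*Proof.* Choose a norm with $\|D\mathcal R(S_*)\|=\delta$. The iterates $S_m=\mathcal R^mS(b_*)$ converge exponentially. The distance $E_m=\|\mathcal R^mS(b)-S_m\|$ obeys

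$$E_{m+1}\le\delta E_m\big(1+O(\|S_m-S_*\|)+O(E_m)\big).$$

Hence $E_m=O(\delta^m|b-b_*|)$ as long as this is small. Because the errors are summable and $\delta$ is a simple dominant eigenvalue, $\delta^{-m}\partial_b\mathcal R^mS(b_*)$ converges to a multiple $C\,\partial_pg_p|_{p=0}$, uniformly in the curve.

By Cauchy's estimate, for fixed $k$ and large $m$ the system $\mathcal R^mS(b_*+p\delta^{-m-k})$ is within $O(\delta^{-2k})$ of $(g_{Cp\delta^{-k}},0,0)$. Apply $\mathcal R^k$, whose Lipschitz constant there is $O(\delta^k)$, and let $k\to\infty$. ∎

### D. Choice of the counterterm

*Entering the neighbourhood of $S_*$.* Take $L=N2^{n_0}$ large, $\lambda_0=f_{a_\infty}^L(0)$, and then $\sigma>0$ small. Decimate (8) once with block length $L$, setting $z_{Ls}=\lambda_0y_s$ and

$$h_t=\sigma\ell\big(\tfrac{t+1}L\big)+\sum_k\big(1-\vartheta(\tfrac{2(k+1)}L)\big)W_k(z-\chi h)_{t-k}.$$

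Impose the map equation inside each block. At $W=0$ this is a finite recursion in each block. The implicit function theorem solves it for small $\|W\|$. The result is a system $S(b,\chi,W)$ for $(y,\ell)$, with

$$F=\frac{f_b(z_{L-1})+h_{L-1}}{\lambda_0},\qquad\Phi[w]=\frac\sigma L\sum_{j=0}^{L-1}(z_j-\chi h_j)\,w(j/L),$$

kernel $\sigma^{-2}L\vartheta(2\tau)W(L\tau)$ and constant $\kappa/\sigma$. By (F2) it is close to $S_*$ for $b$ near $a_\infty$. Subscripts on $F,\Phi,e,\kappa$ now denote the renormalization level.

*The case $W=0$.* Here $F|_{h=0}$ evolves by classical doubling and converges to $g$ at $b=a_\infty$. The rest of $F$ decays by step (iii). The component $\Phi$ evolves linearly, under operators close to $\mathcal T$, so it decays exactly when it lies in a certain hyperplane.

A constant field merely shifts $b$. Following the critical orbit therefore gives

$$\sum_{m<n}\Theta^me_m[1]=\sigma A_{n_0+n}(b),\qquad\partial_h\Phi_n(0)[1]=\sigma^2\omega^n\big(A'_{n_0+n}(b)-\chi\big), \tag{14}$$

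where $\partial_h$ is the derivative along constant fields.

The second identity shows that the line traced by $\Phi$ as $\chi$ varies is transverse to the hyperplane. At the crossing $\Phi_n\to0$, so $A_n'(a_\infty)$ converges to the crossing value of $\chi$. Thus both limits in (3) exist. The crossing is at $\chi=\chi_\infty$, independently of $\sigma$, and $S(a_\infty,\chi_\infty,0)$ lies on the local stable manifold.

The $b$-derivative of this orbit grows like $\delta^n$ by (F2), and the $\chi$-derivative grows like $\omega^n$. The two-parameter family is therefore transverse to the stable manifold, which has codimension two.

*Small $W$.* The implicit function theorem gives continuous real functions $b_*(W)$ and $\chi_*(W)$ that place the system on the stable manifold. Let $I$ be a small interval centred at $\chi_\infty$, and let $W_{\epsilon,\chi}$ be the kernel of Lemma 1. For small $|\epsilon|$, the continuous map $\chi\mapsto\chi_*(W_{\epsilon,\chi})$ sends $I$ into itself. Choose a fixed point, and keep this $\chi$ and this $W$ from now on. Lemma 3 applies to $b\mapsto S(b,\chi,W)$, with $C\ne0$ by continuity.

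*The constant $\kappa$.* Iterating (11) gives

$$\sigma\Delta^{-n}\kappa_n=\kappa+\sum_{m<n}\bar W_mJ_m(b),\qquad J_m=\frac{\Theta^me_m[1]}\sigma,\quad\bar W_m=\int\vartheta\Big(\frac\tau{2^mL}\Big)W(\tau)\,d\tau.$$

The $\bar W_m$ are uniformly bounded, and $\bar W_m-\bar W\to0$ as $\epsilon\to0$ for each $m$. Lemma 3 and Cauchy's estimate give $|J_m^{(j)}|\le C(\Theta\delta^j)^m$ for $j\le2$ and $|b-b_*|\le p_0\delta^{-m}$. Since $\Theta\delta<1$, we may define the affine function

$$\kappa(b)=-\sum_{m\ge0}\bar W_m\big[J_m(b_*)+J_m'(b_*)(b-b_*)\big].$$

Take $\kappa=\kappa(b)$ and $|b-b_*|\le p_0\delta^{-n}$. The terms with $m\ge n$ sum to $O(\Theta^n)$. The Taylor remainders with $m<n$ sum to $O(\sum_{m<n}\Theta^m\delta^{2(m-n)})=O(\Theta^n)$. Therefore

$$\kappa_n=O((\Theta\Delta)^n)\to0.$$

By (8), this choice describes the original model at the parameter $r$ given by

$$(1+\chi\bar W)\big(a(r)-b\big)-\bar W\nu(r)=\kappa(b). \tag{15}$$

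Dominated convergence and (14) give $\kappa(b_*)=-\bar W\nu_\infty+o(1)$ and $\kappa'=-\bar W\chi_\infty+o(1)$ as $\epsilon\to0$. Up to errors that are small together with their derivatives, (15) thus reads

$$a(r)=b\quad(\text{Case I}),\qquad r(\mu-\tfrac12)=\nu_\infty+\chi_\infty(b-b_*)\quad(\text{Case II}).$$

In both cases $b\mapsto r$ is a local analytic diffeomorphism. The image $r_\infty$ of $b_*$ tends to $r_0$.

## IV. Cascade and Lyapunov Scaling

### A. Doubling points

At level $n$ the kernel tends to zero in $L^1$ as well as in $\|\cdot\|$, and $\kappa_n\to0$. By Lemma 3, for a suitable $C\ne0$ the level-$n$ equations at $r=r_\infty+Cp\delta^{-n}$ converge to

$$x_{t+1}=g_p(x_t),\qquad h=0. \tag{16}$$

The convergence is uniform on a complex neighbourhood, in the space of bounded two-sided pairs $(x,h)$ and in $p$. It therefore holds with all derivatives. The equations commute with the time shift.

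Fix a large $k$ and restrict to periods dividing $2^{k+1}$. Solving for $h$ by contraction leaves a finite-dimensional equation. By (F3), Eq. (16) has a regular branch of $2^k$-cycles joining nondegenerate doublings at $p_{k-1}$ and $p_k$. These doublings are pitchforks for the half-period shift, so the whole configuration persists for large $n$. The doubling parameters converge to $p_{k-1}$ and $p_k$.

A level-$(n+1)$ cycle of this kind lifts to a level-$n$ cycle close to the corresponding cycle of (16). By local uniqueness, the branches found at consecutive levels join. At every decimation the retained and the eliminated points lie in disjoint intervals, so the lifted cycles have minimal period $L2^{n+k}$. After relabelling $n$, this gives the first law in (4).

The value $z_{L2^ns}$ is an affine function of the level-$n$ variable, with slope $\lambda_0\lambda^n\prod_{m<n}(1+c_1^{(m)})$. Here $c_1^{(m)}=O(\theta^m+\delta^{m-n})$ for some $\theta<1$. Along the doubling parameters, $c_1^{(m)}$ converges both for fixed $m$ and for fixed $n-m$. The product therefore has a nonzero limit, which gives the second law and proves Theorem 1(a).

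### B. Lyapunov exponents

For $\gamma\ge0$, let $\mathcal X_\gamma$ consist of the perturbations of $(x,h)$ that vanish in the remote past and are $O(e^{\gamma t})$. Call a solution *$\gamma$-stable* if its linearized equations, forced by any element of $\mathcal X_\gamma$, have their causal solution in $\mathcal X_\gamma$. Every causal operator that is bounded in the supremum norm preserves $\mathcal X_\gamma$.

The linearization of the eliminated equations (10) has a bounded causal inverse. The same is true in the first step of length $L$. The linearization at the next level is the corresponding Schur complement, and normalization multiplies it by a causal operator close to the identity. Hence a solution of (8) is $\gamma$-stable exactly when its level-$n$ image is $L2^n\gamma$-stable.

For $\gamma>0$, convolution with $k^{-\alpha}$ also preserves $\mathcal X_\gamma$. By (6), $\gamma$-stability for (8) is then the property used to define $\Lambda$. Consequently

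$$\Lambda=\Lambda_n/(L2^n), \tag{17}$$

where $\Lambda_n$ is the exponent at level $n$.

Given $r$ on the far side of $r_\infty$, choose $n$ so that $p$ lies in a fixed interval $[\bar p/\delta,\bar p]$ with $\bar p>0$ small. Then $2^{-n}$ is comparable to $|r-r_\infty|^\beta$. By (F3) and compactness, $g_p$ has a horseshoe on which $|(g_p^j)'|\ge ce^{\gamma_1j}$, with uniform $c,\gamma_1>0$.

Along any two-sided orbit $\bar x$ of the horseshoe, the equation $\xi_t-g_p'(\bar x_{t-1})\xi_{t-1}=u_t$ is solved by

$$\xi_t=-\sum_{j\ge1}\frac{u_{t+j}}{(g_p^j)'(\bar x_t)}.$$

This inverse is bounded in the norm $\sup_{t\in\mathbb Z}e^{-\gamma t}|\xi_t|$, uniformly for $0\le\gamma\le\gamma_1/2$. Taking $\gamma=0$, the implicit function theorem continues every orbit of the horseshoe to a level-$n$ solution. Distinct orbits remain distinct by expansivity.

The perturbation of the linearization is causal and small, so it is small in each of these weighted norms. The perturbed linearization is thus invertible in them, and its response to a unit kick at $t=0$ is nonzero at $t=-1$. By uniqueness, the causal response cannot be $O(e^{\gamma t})$. This gives $\Lambda_n\ge\gamma_1/2$.

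Since the linearization is uniformly bounded, we also have $\Lambda_n\le C$. Equation (17) now proves Theorem 1(c).

### C. Attraction

For $p$ in a compact subset of $(p_{k-1},p_k)$, the linearization of (16) along its cycle has a bounded causal inverse. A Neumann series gives the same at level $n$ for large $n$. By Sec. IV B, the lifted cycle $(z^*,h^*)$ is $0$-stable for (8).

Its Green matrix $\mathcal G(t,s)$ therefore has bounded absolute row sums. It is also periodic under simultaneous shifts of $t$ and $s$. Hence it is dominated by a summable function of $t-s$, and it acts boundedly on sequences tending to zero.

For the actual equation (7), the deviations $\xi=z-z^*$ and $\eta=h-h^*$ satisfy

$$\xi_{t+1}=-2z_t^*\xi_t-\xi_t^2+\eta_t\quad(t\ge T),\qquad\eta_t=v_t+\sum_{k=1}^tW_k(\xi-\chi\eta)_{t-k},$$

where $v_t=\kappa^{(t)}-\kappa-\sum_{k>t}W_k(z^*-\chi h^*)_{t-k}\to0$.

Choose the initial segment $\xi_t=\chi v_t$ for $t\le T$. By induction $\eta_t=v_t$ there, so the segment contributes nothing to the memory sum. From time $T$ on, the deviations solve the equations with zero past and with a forcing that tends to zero and is uniformly small for large $T$. The same holds for all nearby initial segments. The contraction principle, in the space of sequences tending to zero, gives $\xi_t\to0$. This proves Theorem 1(b).

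### D. Both signs of the susceptibility

We now prove Theorem 2. The window asymptotics in step 3 are of a classical type [13].

*1. Cycles at $a=2$.* Every periodic sequence of signs in $w_{k+1}=\pm\sqrt{2-w_k}$ determines a cycle of $f_2$. Give $w_0$ either sign, and follow it by $j$ plus signs, $i$ minus signs and one plus sign. The period is $Q=i+j+2$ and the multiplier is $\pm2^Q$. Choose the parity of $j$ to make the multiplier negative.

Let $i,j\to\infty$ with $i/j$ tending to a positive limit. The plus run approaches $1$ and the minus run approaches $-2$. The mean is thus $\bar w=(j-2i)/Q+o(1)$, which can approach any point of $(-2,1)$. Also $w_0=O(2^{-i})$, while $|2w_k|\ge\frac32$ for $0<k<Q$.

The derivatives in $a$ satisfy $\dot w_{k+1}=(1-\dot w_k)/(2w_{k+1})$. For $k<Q$ this gives

$$\dot w_k=c_k\dot w_0+v_k,\qquad c_k=\prod_{l=1}^k(-2w_l)^{-1},\qquad|v_k|\le2.$$

Since $w_{Q-1}\to2$, we have $|v_{Q-1}|\le\frac34+o(1)$. Closing the cycle gives

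$$(1-c_Q)\dot w_0=\frac{1-v_{Q-1}}{2w_0}.$$

So $\dot w_0$ has the sign of $w_0$ and size at least $c2^i$. The $c_k$ with $k<Q$ decrease geometrically in modulus and alternate in sign for $k\le j$, so $\sum_{k<Q}c_k\ge\frac13-o(1)$. Therefore $Q\bar w'(2)=\dot w_0\sum_{k<Q}c_k+O(Q)$ has the sign chosen for $w_0$. Fix such a cycle.

*2. Landing on the cycle.* Apply to a point of the cycle $l$ negative inverse branches of $f_a$ and then the positive one. Call the result $\Psi_\infty(a)$. As $l\to\infty$ it converges to $(1+\sqrt{1+4a})/2$, uniformly for complex $a$ near $2$. For large $l$, the equation $\Psi_\infty(a)=a$ thus has a real root $a_0$ as close to $2$ as we wish, with $\Psi_\infty'(a_0)<1$. Fix $l$ so large that $\bar w'(a_0)$ keeps its sign and $\bar w(a_0)$ is close to $\bar w(2)$.

*3. Windows.* Start from $y$ near $0$, follow the inverse branches of the cycle for $k$ turns, and then follow those of step 2. Call the result $\Psi_k(y,a)$, and let $N$ be the number of points in this chain, including $y$. The turns converge to the cycle for $a=2$, and hence for $a$ near $2$. The $N$-step return $y\mapsto y_+$ along the chain is given by

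$$\Psi_k(y_+,a)=a-y^2.$$

Let $M(a)$ be the multiplier of the cycle. Koenigs linearization gives $\Psi_k=\Psi_\infty(a)+M(a)^{-k}U_k(y,a)$, where $U_k$ converges to a holomorphic function with nonzero $y$-derivative.

Let $a_k$ solve $\Psi_k(0,a_k)=a_k$. Put $d=\partial_y\Psi_k(0,a_k)$ and $s=1-\partial_a\Psi_k(0,a_k)$. Then $s$ has a positive limit and $a_k-a_0=O(d)$. Moreover $d\sim CM(a_0)^{-k}$, so $d$ alternates in sign with $k$. In the variables $y=dY$ and $a=a_k+d^2B/s$, the return map is

$$Y_+=B-Y^2+O(d)$$

on any fixed bidisc. This family crosses the stable manifold transversally near the primary cascade of $B-Y^2$. It therefore contains a cascade of $f_a$ with periods $N2^n$.

The points of the chain sum to $N\bar w(a)+\Sigma(y_+,a)+O(|M(a)|^{-k})$, with $\Sigma$ holomorphic and independent of $k$. Hence $\nu_\infty\to\bar w(a_0)$. With $P=\partial_y\Sigma(0,a_0)$, the same sum equals

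$$\text{const}+d\big[PY_++Nd\,\bar w'(a_0)B/s+O(d)\big]. \tag{18}$$

*4. Their susceptibility.* Define the susceptibility of a general analytic observable, in a family of even maps close to $B-Y^2$, as in (3). It is a bounded linear functional of the observable and is Lipschitz in the family.

To see this, write the average along the critical orbit as $\sum\Theta^me_m[1]$, as in (14). By Lemma 3, each $e_m$ is holomorphic and bounded within distance $c\delta^{-m}$ of the complex stable manifold. Since $\Theta\delta<1$, the differentiated series converges uniformly on that manifold and is holomorphic there. The crossing point and the tangent of the family also depend analytically on the family, which proves the claim.

Shifting the summation index in (3) by one changes $A_n'$ by $O((\delta|\lambda|/2)^n)\to0$. We may therefore use (18) as the block observable. Let $\chi_F$ be the susceptibility of $Y_+$ for the primary cascade of $B-Y^2$. Since $\partial_a=(s/d^2)\partial_B$,

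$$\chi_\infty=\frac{sP\chi_F}{Nd}+\bar w'(a_0)+O(1/N).$$

Because $d$ alternates, for every other $k$ the first term is zero or has the sign of $\bar w'(a_0)$. For large such $k$, the susceptibility $\chi_\infty$ has the prescribed sign and $\nu_\infty$ is as close as we wish to the prescribed value. ∎

## V. Implications and Outlook

The divergence of the kernel at $\alpha=1$ changes which parameter drives the cascade. Above it the parameter is the nonlinearity. At and below it the memory pins the time average of the orbit, and that average takes over. In neither range do the scaling constants of the surviving cascades depend on $\alpha$. The underlying inequality is $\delta|\lambda|<2$: fluctuations of block averages shrink faster than the sensitivity to a slow field grows.

The results have the following limits.

- The admissible size of $\epsilon$ depends on $\alpha$ and on the cascade, and it is not explicit.
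- Attraction is proved for open sets of initial segments. We do not determine the fate of orbits started from a single value $x_0$.
- Equation (5) concerns chaotic invariant sets. It makes no claim about typical initial data, or about the finite-time exponents computed in Ref. [10].
- For $\alpha\le1$, cascades with $\epsilon\chi_\infty\ge0$ are not covered. We have not determined the sign of $\chi_\infty$ for the primary cascade, and the unconditional examples of Theorem 2 lie in periodic windows.

## VI. Conclusion

The logistic map with weak power-law memory has attracting period-doubling cascades with the classical Feigenbaum constants for every memory exponent $\alpha>0$. The chaotic sets constructed beyond them have Lyapunov critical exponent $\ln2/\ln\delta$. Summability of the memory is therefore not necessary for Feigenbaum universality.

## References

1. M. J. Feigenbaum, J. Stat. Phys. **19**, 25 (1978); P. Coullet and C. Tresser, J. Phys. Colloq. **39**, C5-25 (1978).
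2. O. E. Lanford III, Bull. Amer. Math. Soc. **6**, 427 (1982).
3. A. Burbanks, A. Osbaldestin and J. Thurlby, arXiv:2103.05991.
4. M. Lyubich, Ann. of Math. **149**, 319 (1999).
5. M. Lyubich, Ann. of Math. **156**, 1 (2002).
6. P. Collet, J.-P. Eckmann and H. Koch, J. Stat. Phys. **25**, 1 (1981).
7. A. de Carvalho, M. Lyubich and M. Martens, J. Stat. Phys. **121**, 611 (2005).
8. B. A. Huberman and J. Rudnick, Phys. Rev. Lett. **45**, 154 (1980).
9. M. Edelman and A. Helman, arXiv:2209.15462; M. Edelman, A. B. Helman and R. Smidtaite, arXiv:2303.02501.
10. V. Vijayan, *Universality classes of chaos in non-Markovian dynamics*, arXiv:2512.22445.
11. B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Ch. 11.
12. W. Arendt and N. Nikolski, Math. Z. **234**, 777 (2000).
13. J.-P. Eckmann and H. Epstein, Commun. Math. Phys. **101**, 283 (1985); J. A. Yorke, C. Grebogi, E. Ott and L. Tedeschini-Lalli, Phys. Rev. Lett. **54**, 1095 (1985).
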